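# A short proof of the stabilization of water waves with surface tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alazard proved that the energy of two-dimensional gravity–capillary waves decays under a localized pressure feedback, as long as the free surface satisfies explicit geometric bounds. We give a short, self-contained proof. We differentiate one functional and estimate its derivative with one Rellich identity and pointwise inequalities. The argument needs fewer hypotheses, produces a strict Lyapunov function, and gives the decay constant in closed form.

## 1. The theorem

We use the setting of [1]. Fix $g,\kappa,h,L>0$. The surface elevation $\eta$, the surface potential $\psi$ and the external pressure $P$ are even and $2L$-periodic in $x$. We write $\langle f\rangle$ for the mean of $f$ in $x$.

The velocity potential $\phi$ is periodic in $x$ and harmonic in $\{-h<y<\eta\}$, with $\phi=\psi$ on $y=\eta$ and $\phi_y=0$ on $y=-h$. The water-wave equations are
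$$
\eta_t=\phi_y-\eta_x\phi_x,\qquad \psi_t+N+g\eta-\kappa\Big(\frac{\eta_x}{q}\Big)_x=-P. \tag{1}
$$
Here $\nabla\phi$ is evaluated at $y=\eta$, and
$$
q=\sqrt{1+\eta_x^2},\qquad N=\tfrac12\phi_x^2-\tfrac12\phi_y^2+\eta_x\phi_x\phi_y=\tfrac12|\nabla\phi|^2-\phi_y\eta_t .
$$
A solution on $[0,T]$ is *regular* if $(\eta,\psi,P)\in C^0([0,T];H^{s+1/2}\times H^s\times H^{s-1})$ for some $s>5/2$, with $\eta\ge -h/2$ and $\langle\eta\rangle=\langle P\rangle=0$. Its energy is
$$
\mathcal H=\int_{-L}^L\Big(\frac g2\eta^2+\kappa(q-1)+\frac12\int_{-h}^{\eta}|\nabla\phi|^2\,dy\Big)dx .
$$

Fix $\delta>0$ and a smooth, even, $2L$-periodic cut-off $0\le\theta\le1$. Assume that $\theta$ is nonincreasing on $[0,L]$, equal to $1$ on $[0,L-\delta]$, and equal to $0$ on $[L-\delta/2,L]$. On $[-L,L]$ set
$$
m=x\theta,\qquad \chi=1-m',\qquad \rho=(m-x)\eta_x+\big(\tfrac94-\tfrac12m'\big)\eta .
$$

**Theorem.** *Assume $\kappa\sup|m''|^2\le g$. Consider a regular solution on $[0,T]$ with $P=\chi\eta_t-\langle\chi\eta_t\rangle$. Suppose that on $[0,T]\times[-L,L]$*
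$$
\rho\ge-\frac h4,\qquad |\rho_x|\le\frac14,\qquad \int_{-L}^L\chi\eta\,dx\le\frac{hL}3,\qquad |\eta_x|\le1. \tag{2}
$$
*Then, for a constant $C$ depending only on $g,\kappa,h,L$,*
$$
\mathcal H(T)\le\frac CT\,\mathcal H(0)\qquad\text{and}\qquad \mathcal H(T)\le\frac{13}{12}\,e^{-T/C}\,\mathcal H(0).
$$
*One can take $C=17\Lambda$, where $\Lambda=25ac+2L/\varepsilon$ and*
$$
a=1+L\sqrt{\frac g\kappa},\qquad c=\max\Big\{\frac{9a^2}g,\ 3h+\frac{3L^2}h\Big\},\qquad \varepsilon=\min\Big\{\frac1{8a},\frac h{2L}\Big\}.
$$

## 2. Previous work and what is new

The bound $\mathcal H(T)\le C\mathcal H(0)/T$, which gives exponential decay by iteration, is the main theorem of Alazard [1]. It is proved there under (2), with $|\rho_x|<1/4$ and the further hypothesis $|m'|\eta_x^2\le2$. That proof builds on [2, 3]. It consists of twelve lemmas and also imports a Pohozaev identity from [2].

Two recent papers adapt this scheme to other models. Ding and Zhao [4] treat constant vorticity, for solutions small in Sobolev norms, and add a compactness argument. Li and Yang [5] treat hydroelastic waves in deep water. Neither result contains the theorem of [1], and I know of no earlier proof of it simpler than the original.

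We keep Alazard's multiplier $\zeta$, from which the function $\rho$ in the hypotheses is built. Three changes remove most of the argument.

1. **No estimate of $\psi_x$ is needed.** The main difficulty in [1] is the term $\int(x-m)\psi_x\eta_t$, which is handled through a weighted $L^2$ bound on $\psi_x$. That bound involves the velocity at the bottom, which must therefore be tracked throughout the proof. We instead tilt the Rellich vector field slightly upwards in the damping zone, and the term is absorbed by completing a square. This one field also replaces the Pohozaev identity and all three uses of the weighted identity for $N$ in [1].

2. **No mean values have to be followed in time.** We subtract the mean of the multiplier. This removes the evolution equation for $\langle\psi\rangle$ and the special cancellation used in [1] to control $\langle\chi\eta_t\rangle$.

3. **No capillary remainder has to be estimated.** The part of it that carries the large coefficient $\chi$ has the good sign. This is why the hypothesis $|m'|\eta_x^2\le2$ disappears.

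The general tools are classical. The identity in Step 3 is Rellich's [7]. Perturbing the energy by a multiplier, and absorbing boundary gradients with an outward-pointing field, are devices used for the wave equation by Komornik and Zuazua [6]. No result of [1–5] is used below.

## 3. Proof of the theorem

### Preliminaries

Since $s>5/2$, the functions $\eta$ and $\psi$ are $C^{2,\alpha}$ in $x$ for some $\alpha>0$, continuously in $t$. By Schauder theory on the periodic strip, $\phi$ is $C^2$ up to the boundary. Then (1) gives $\eta_t\in C^0_tC^1_x$ and $\psi_t\in C^0_tH^1_x$. This regularity suffices for the computations below.

By symmetry, $\eta_x$ and $\phi_x$ vanish at $x=0$ and $x=L$. We work in the tank $\Omega=\{0<x<L,\ -h<y<\eta\}$. We write $\int$ for $\int_0^L dx$ and $\|\cdot\|$ for the norm of $L^2(0,L)$, and we set $\tilde f=f-\langle f\rangle$. Let
$$
K=\frac12\iint_\Omega|\nabla\phi|^2,\qquad V=\int\Big(\frac g2\eta^2+\kappa(q-1)\Big),\qquad E=K+V=\frac{\mathcal H}2,\qquad D=\int\chi\eta_t^2 .
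$$
We use two standard identities [8]:
$$
\int\tilde\psi\,\eta_t=2K,\qquad E'=-\int P\eta_t . \tag{3}
$$
The first is Green's formula. For the second, the transport theorem and Green's formula give
$$
K'=\int\big(\phi_t+\tfrac12|\nabla\phi|^2\big)\big|_{y=\eta}\,\eta_t=\int(\psi_t+N)\eta_t .
$$
Add $V'=\int\big(g\eta-\kappa(\eta_x/q)_x\big)\eta_t$ and use (1).

Put $w=x-m=x(1-\theta)$, so that $w'=\chi=1-\theta-x\theta'\ge1-\theta$. Since $m(0)=m(L)=0$, we have $\langle\chi\rangle=1$. Also $|\chi'|\le\sqrt{g/\kappa}$. Hence, on $[0,L]$,
$$
0\le m\le L,\qquad 0\le w\le L,\qquad w\le L\chi,\qquad 0\le\chi\le a. \tag{4}
$$

### Step 1. The functional and its derivative

Define
$$
\zeta=m\eta_x+\big(\tfrac34+\tfrac12\chi\big)\eta=(m\eta)_x+\big(\tfrac32\chi-\tfrac14\big)\eta,\qquad M=\int\tilde\zeta\,\tilde\psi .
$$
The two expressions for $\zeta$, together with (2), give
$$
\rho=\zeta+\eta-x\eta_x,\qquad \langle\zeta\rangle=\tfrac32\langle\chi\eta\rangle\le\frac h4. \tag{5}
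$$
We have $M'=\int\zeta_t\tilde\psi+\int\tilde\zeta\psi_t$. Integrating by parts and using (3),
$$
\int\zeta_t\tilde\psi=-\int m\psi_x\eta_t+\frac32\int\chi\eta_t\tilde\psi-\frac K2 .
$$
In $\int\tilde\zeta\psi_t$ we substitute (1) and integrate the curvature term by parts. Since $\langle\eta\rangle=0$, we obtain
$$
M'=-\frac K2-A-B+\int\Big(\frac32\chi\eta_t\tilde\psi-P\tilde\zeta\Big), \tag{6}
$$
where
$$
A=\int\Big(g\eta\zeta+\kappa\frac{\eta_x\zeta_x}q\Big),\qquad B=\int\big(m\psi_x\eta_t+\tilde\zeta N\big).
$$

### Step 2. The potential term: $A\ge V/4$

Let $\sigma=\eta_x^2/q=(q-1)(1+1/q)$, so that
$$
q-1\le\sigma\le2(q-1).
$$
We have $\zeta_x=m\eta_{xx}+(\frac74-\frac12\chi)\eta_x+\frac12\chi'\eta$. Integrate by parts the two terms $m\eta\eta_x=m(\eta^2/2)_x$ and $m\eta_x\eta_{xx}/q=m(q-1)_x$, using $m'=1-\chi$. This gives
$$
A=\int\Big(\frac g4\eta^2+\frac{7\kappa}4\sigma-\kappa(q-1)+\frac{\kappa\chi'\eta\eta_x}{2q}\Big)+\int\chi\Big(g\eta^2+\kappa\Big(q-1-\frac\sigma2\Big)\Big).
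$$
The last integral is nonnegative. Since $\kappa\chi'^2\le g$ and $q\ge1$,
$$
\Big|\frac{\kappa\chi'\eta\eta_x}{2q}\Big|\le\frac12\sqrt{g\eta^2}\,\sqrt{\kappa\sigma}\le\frac g8\eta^2+\frac\kappa2\sigma .
$$
Therefore
$$
A\ge\int\Big(\frac g8\eta^2+\frac{5\kappa}4\sigma-\kappa(q-1)\Big)\ge\frac V4 .
$$

### Step 3. The kinetic term: $B\ge-\frac38K-\frac{2L}\varepsilon D$

Set $\mu=\rho-\langle\zeta\rangle-\varepsilon w$. The term $\varepsilon w$ is the tilt mentioned in Section 2. By (2), (4), (5) and the choice of $\varepsilon$,
$$
\mu\ge-\frac h4-\frac h4-\varepsilon L\ge-h,\qquad |\mu_x|\le\frac14+\varepsilon a\le\frac38 .
$$
Consider the $C^1$ vector fields
$$
X=(x,\ y-\mu),\qquad F=(X\cdot\nabla\phi)\nabla\phi-\tfrac12|\nabla\phi|^2X .
$$
Since $\phi$ is harmonic,
$$
\operatorname{div}F=\sum_{i,j}\partial_iX_j\,\partial_i\phi\,\partial_j\phi-\tfrac12|\nabla\phi|^2\operatorname{div}X=-\mu_x\phi_x\phi_y\ge-\tfrac38\cdot\tfrac12|\nabla\phi|^2 .
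$$

Let $n$ be the outward normal to $\Omega$. On the left wall, the right wall and the bottom, $\partial_n\phi=0$, and $X\cdot n$ equals $0$, $L$ and $h+\mu$ respectively. So $F\cdot n\le0$ on these three sides. By the divergence theorem, the flux of $F$ through the free surface is at least $-\frac38K$.

On the free surface, $n\,ds=(-\eta_x,1)\,dx$, and (5) gives
$$
X=x\,(1,\eta_x)-(\tilde\zeta-\varepsilon w)\,(0,1).
$$
We also have $(1,\eta_x)\cdot\nabla\phi=\psi_x$ and $(-\eta_x,1)\cdot\nabla\phi=\eta_t$ there. Hence
$$
F\cdot(-\eta_x,1)=x\psi_x\eta_t+(\tilde\zeta-\varepsilon w)N .
$$
Since $x=m+w$, the flux inequality reads
$$
B+\int w\,(\psi_x\eta_t-\varepsilon N)\ge-\frac38K .
$$
Completing the square in $\nabla\phi$, we get
$$
\psi_x\eta_t-\varepsilon N=\eta_t\,(1,\eta_x+\varepsilon)\cdot\nabla\phi-\frac\varepsilon2|\nabla\phi|^2\le\frac{1+(\eta_x+\varepsilon)^2}{2\varepsilon}\,\eta_t^2\le\frac2\varepsilon\,\eta_t^2 . \tag{7}
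$$
The bound on $B$ follows, because $0\le w\le L\chi$.

### Step 4. The bounds $\|\tilde\zeta\|^2\le cE$ and $\|\tilde\psi\|^2\le cE$

Since $\eta_x^2=(q+1)(q-1)\le3(q-1)$, (4) gives
$$
\|\tilde\zeta\|\le\|\zeta\|\le L\sqrt{3V/\kappa}+\big(\tfrac34+\tfrac a2\big)\sqrt{2V/g}\le3a\sqrt{V/g}.
$$

The second bound is the usual trace inequality, which we prove to get its constant. As $\eta\ge-h/2$, the function $u(x,z)=\phi(x,\eta(x)-z)$ is defined on $Q=(0,L)\times(0,h/2)$. It satisfies $|\nabla u|^2\le3|\nabla\phi|^2$, so $\iint_Q|\nabla u|^2\le6K$.

Choose $z$ with $\|u_x(\cdot,z)\|^2\le\frac2h\iint_Qu_x^2$. We also have $\|\psi-u(\cdot,z)\|^2\le\frac h2\iint_Qu_z^2$. Wirtinger's inequality and Cauchy–Schwarz now give
$$
\|\tilde\psi\|^2\le\Big(\|\psi-u(\cdot,z)\|+\frac L\pi\|u_x(\cdot,z)\|\Big)^2\le\Big(\frac h2+\frac{2L^2}{\pi^2h}\Big)\,6K\le cK .
$$

### Step 5. Conclusion

Step 4 gives $|M|\le cE$. Inserting Steps 2–4 in (6), we find
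$$
M'\le-\frac E8+\frac{2L}\varepsilon D+\sqrt{cE}\,\Big(\frac32\|\chi\eta_t\|+\|P\|\Big). \tag{8}
$$
The feedback law gives $E'=-D$ and $\|P\|\le\|\chi\eta_t\|\le\sqrt{aD}$. So the last term of (8) is at most
$$
\tfrac52\sqrt{acDE}\le\frac E{16}+25acD .
$$
Thus $M'\le-E/16+\Lambda D$. Since $c\le\Lambda/25$, the function $\Phi=\Lambda E+M$ satisfies
$$
\Phi'\le-\frac E{16},\qquad \frac{24}{25}\Lambda E\le\Phi\le\frac{26}{25}\Lambda E .
$$
As $E$ is nonincreasing,
$$
TE(T)\le\int_0^TE\,dt\le16\,\Phi(0)\le17\Lambda E(0).
$$
Moreover $\Phi'\le-\Phi/(17\Lambda)$, so $E(T)\le\frac{13}{12}e^{-T/(17\Lambda)}E(0)$. Since $\mathcal H=2E$, the theorem is proved. ∎

## 4. Two complements

Neither of the following is needed for the theorem.

**Other feedback laws.** The form of $P$ was not used to obtain (8). By Young's inequality, (8) gives
$$
M'\le-\frac E{16}+C_1\big(D+\|P\|^2\big),\qquad C_1=C_1(g,\kappa,h,L).
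$$
Suppose only that $D+\|P\|^2\le k\int P\eta_t$ on $[0,T]$, for some constant $k>0$. By (3), the end of Step 5 applies with $\Lambda=\max\{kC_1,25c\}$. This covers regular solutions with $P=\beta\eta_t-\langle\beta\eta_t\rangle$, for any bounded $\beta(t,x)\ge0$ with a positive lower bound on the support of $\chi$.

**The hypothesis $|\eta_x|\le1$ can also be dropped, if $C$ is replaced by $a^4C$.** This hypothesis was used only in (7) and in Step 4. If instead $|\eta_x|\le S$ with $S\ge1$, those estimates hold with $2/\varepsilon$ and $c$ multiplied by $S^2$. It therefore suffices to show that $|\rho_x|\le1/4$ implies $|\eta_x|\le a^2$.

On $[0,L]$ we have
$$
\rho=-w\eta_x+\big(\tfrac74+\tfrac12\chi\big)\eta,\qquad \rho_x=-w\eta_{xx}+\big(\tfrac74-\tfrac12\chi\big)\eta_x+\tfrac12\chi'\eta . \tag{9}
$$
At the extrema of $\eta$, the first identity reads $\rho=(\frac74+\frac12\chi)\eta$. Since $\langle\eta\rangle=0$, it follows that $\rho$ vanishes somewhere. Hence $|\rho|\le L/4$, and then $|\eta|\le L/7$.

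Let $x_0\in[0,L]$ maximize $|\eta_x|$, so that $\eta_{xx}(x_0)=0$. There are two cases.

- If $\chi(x_0)\le2$, the second identity in (9) gives $\frac34|\eta_x(x_0)|\le\frac14+\frac{a-1}{14}$. So $|\eta_x(x_0)|\le a/3$.
- If $\chi(x_0)>2$, recall that $\chi(0)\le1$ and $|\chi'|\le a/L$. Then $x_0>L/a$ and $\chi\ge1$ on $[x_0-L/a,x_0]$, so $w(x_0)\ge L/a$. The first identity in (9) gives $w|\eta_x|\le\frac{9a}4\cdot\frac L7+\frac L4\le aL$. So $|\eta_x(x_0)|\le a^2$. ∎
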